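\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\CS{\operatorname{CS}}
\newcommand\area{\operatorname{area}}
\newcommand\col{\operatorname{col}}
\newcommand\row{\operatorname{row}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}
\newcommand\qhyper[5]{{}_{#1}\phi_{#2}\left(#3;#4;#5\right)}

\title[A short proof of the $q$-Kishore theorem]
{A short proof of the $q$-Kishore theorem for Hahn--Exton $q$-Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In 1964 Kishore found denominators for the coefficients of the Bessel function
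  ratio $J_{\nu+1}/J_\nu$ and proved that the numerators are polynomials with
  nonnegative integer coefficients. Delest and F\'edou conjectured a $q$-analog
  for the Hahn--Exton $q$-Bessel functions. Lalanne proved $q$-versions with
  weighted trees and paths, and Kim and Stanton proved the conjecture with a
  $q$-differential equation. We give a short proof that needs none of these
  tools. It treats the ratios in the bases $q$ and $q^{-1}$ together: after
  rescaling, their difference is $1-q$ times their product, and their
  coefficients agree up to monomial factors. We also give a direct proof of the
  formula of Kim and Stanton for connected skew shapes with bounded diagonals,
  and prove two of their conjectures on ratios of ${}_2\phi_1$ series.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the power series coefficients of a ratio of two consecutive
$q$-Bessel functions. The model is the case of the classical \emph{Bessel
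functions}
\[
  J_\nu(z)=\sum_{n\ge0}\frac{(-1)^n(z/2)^{2n+\nu}}{n!\,\Gamma(n+\nu+1)},
\]
where Kishore confirmed the following observation of Lehmer \cite{Lehmer}.

\begin{thm}[Kishore, \cite{Kishore}]\label{thm:kishore}
  The coefficient of $(z/2)^{2n-1}$ in $J_{\nu+1}(z)/J_\nu(z)$, multiplied by
  $\prod_{k=1}^n(\nu+k)^{\flr{n/k}}$, is a polynomial in $\nu$ with nonnegative
  integer coefficients.
\end{thm}

Our notation for $q$-series is that of \cite{GR}. In particular,
\[
  (a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad
  [\nu]_q=\frac{1-q^\nu}{1-q},\qquad
  [n]_q!=[1]_q[2]_q\cdots[n]_q.
\]

\begin{defn}\label{defn:HE}
  The \emph{Hahn--Exton $q$-Bessel function} of order $\nu$ is
  \[
    J_\nu(z;q)=\frac{(q^{\nu+1};q)_\infty}{(q;q)_\infty}
    \sum_{n\ge0}\frac{(-1)^nq^{\binom{n+1}2}z^{2n+\nu}}{(q;q)_n(q^{\nu+1};q)_n}.
  \]
\end{defn}

In $J_{\nu+1}(z;q)/J_\nu(z;q)$ the infinite products cancel, leaving the factor
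$1/(1-q^{\nu+1})$. We regard this ratio as a formal power series in $z$ with
coefficients rational in $q$ and $q^\nu$, so that $q$ may be replaced by
$q^{-1}$.

Delest and F\'edou \cite[Conjecture~9]{DF} conjectured a $q$-analog of
Theorem~\ref{thm:kishore} for nonnegative integers $\nu$. Kim and Stanton proved
it in the following general form. Our main purpose is to give a simpler proof.

\begin{thm}[{Kim and Stanton, \cite[Theorem~1.3]{KS}}]\label{thm:DF}
  Suppose that $\nu$ is not a negative integer, and put
  $D_{n,\nu}(q)=\prod_{k=1}^n[\nu+k]_q^{\flr{n/k}}$. Then
  \[
    \frac{J_{\nu+1}((1-q)z;q^{-1})}{J_\nu((1-q)z;q^{-1})}
    =-\sum_{n\ge1}\frac{N_{n,\nu}(q)}{D_{n,\nu}(q)}\,q^{(\nu+1)n}z^{2n-1},
  \]
  where every $N_{n,\nu}(q)$ is a polynomial in $q$, $q^\nu$, and $[\nu]_q$ with
  nonnegative integer coefficients.
\end{thm}

We know of two earlier approaches. Lalanne proved $q$-versions of Kishore's
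theorem by means of weighted binary trees and weighted Dyck paths, see
\cite[Theorem~4.7]{Lalanne}; for this work we rely on the account in
\cite[Section~1]{KS2}. Kim and Stanton \cite[Section~2]{KS} apply the product and
reciprocal rules for the $q$-derivative to $x^{\nu+1}$ times the ratio. A chain
of substitutions turns the result into a nonlinear $q$-differential equation,
from which they extract a recurrence and then argue by induction. This
computation is most of their proof.

We avoid the computation by adding a second unknown. The ratio in
Theorem~\ref{thm:DF} has the form $g(x)/f(x)$, and we pair it with $g(x)/f(qx)$,
which is the ratio in the base $q$. Two relations between these quotients can be
read off at sight, and together they are already a recurrence with positive
terms. No $q$-derivatives, combinatorial models, or results from the literature
are used. The theorem for the base $q$, which takes two further propositions in
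\cite{KS}, comes out at the same time.

Several ingredients are not new. The contiguous relations \eqref{eq:fg} are
standard, and appear in \cite{KS} as formulas for $q$-derivatives. Our recurrence
is equivalent to \cite[Proposition~2.1]{KS}, and we clear its denominators in the
same way, following Kishore. Eliminating the second quotient gives, up to
rescaling, the functional equation for staircase polygons that Prellberg and Brak
\cite{PB} solved by linearization. Proposition~\ref{prop:AB} may be seen as their
linearization read backwards.

\medskip

The other main result of \cite{KS} is a formula for a generating function of skew
shapes, and it too has a short proof.

\begin{defn}
  A \emph{connected skew shape} $\alpha$ is the set of unit squares, up to
  translation, enclosed by two lattice paths with north and east steps that meet
  only at their common starting and ending points. We write $\col(\alpha)$,
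  $\row(\alpha)$, and $\area(\alpha)$ for its numbers of columns, rows, and
  squares. A \emph{diagonal} of $\alpha$ consists of the squares whose centers
  lie on a given line of slope $-1$. The nonempty shapes with at most $m$ squares
  on each diagonal form the set $\CS^{\le m}$.
\end{defn}

\begin{defn}[Koelink and Swarttouw, \cite{KoSw}]\label{defn:R}
  The \emph{$q$-Lommel polynomials} are determined by $R_{-1,\nu}(z;q)=0$,
  $R_{0,\nu}(z;q)=1$, and
  \[
    R_{m+1,\nu}(z;q)=\bigl(z+z^{-1}(1-q^{\nu+m})\bigr)R_{m,\nu}(z;q)
    -R_{m-1,\nu}(z;q),\qquad m\ge0.
  \]
\end{defn}

\begin{thm}[{Kim and Stanton, \cite[Theorem~1.9]{KS}}]\label{thm:lommel}
  For $m\ge0$, as formal power series in $z$, $q$, and $q^\nu$,
  \[
    \sum_{\alpha\in\CS^{\le m}}(q^\nu z^2)^{\col(\alpha)}(q^\nu)^{\row(\alpha)}
    q^{\area(\alpha)}
    =-q^\nu z\,\frac{R_{m-1,\nu+2}(z;q^{-1})}{R_{m,\nu+1}(z;q^{-1})}.
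  \]
\end{thm}

In \cite{KS} the right side is printed with $R_{m,\nu+2}/R_{m+1,\nu+1}$. The
shift made here is necessary: for $m=1$ the printed ratio counts the $2\times2$
square, which is not in $\CS^{\le1}$.

\medskip

Theorem~\ref{thm:DF} is proved in Section~\ref{sec:kishore}, which is independent
of the later sections. Section~\ref{sec:lommel} contains the proof of
Theorem~\ref{thm:lommel}. In Section~\ref{sec:heine} we use the method of
Section~\ref{sec:kishore} to prove Conjectures~7.2 and~7.3 of \cite{KS}. We close
with an open problem in Section~\ref{sec:open}.

\section{$q$-Kishore theorem for Hahn--Exton $q$-Bessel functions}
\label{sec:kishore}

In this section we derive Theorem~\ref{thm:DF} directly from
Definition~\ref{defn:HE}. Let
\[
  f(x)=\sum_{n\ge0}\frac{(-1)^nq^{\binom n2}x^n}{[n]_q!\,[\nu+1]_q\cdots[\nu+n]_q},
  \qquad
  g(x)=\sum_{n\ge1}\frac{(-1)^{n-1}q^{\binom n2}x^n}{[n-1]_q!\,[\nu+1]_q\cdots[\nu+n]_q},
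\]
and consider the two quotients
\[
  A(x)=\frac{g(x)}{f(x)}=\sum_{n\ge1}a_nx^n,\qquad
  B(x)=\frac{g(x)}{f(qx)}=\sum_{n\ge1}b_nx^n.
\]
Put $x=q^{\nu+1}z^2$. Rewriting Definition~\ref{defn:HE} term by term with
$1-q^{-k}=-q^{-k}(1-q)[k]_q$ gives
\[
  \frac{J_{\nu+1}((1-q)z;q^{-1})}{J_\nu((1-q)z;q^{-1})}
  =\frac{(1-q)z}{1-q^{-\nu-1}}\cdot\frac{[\nu+1]_q\,g(x)/x}{f(x)}
  =-\frac{A(x)}{z}.
\]
Thus the numerators in Theorem~\ref{thm:DF} are $N_{n,\nu}(q)=D_{n,\nu}(q)\,a_n$.

\begin{prop}\label{prop:AB}
  The two quotients satisfy
  \[
    A(x)-B(x)=(1-q)A(x)B(x),\qquad B(x)=(1-q)x+q^\nu A(qx).
  \]
\end{prop}
\begin{proof}
  The factors $1-q^n$ and $1-q^{\nu+n}$ cancel $[n]_q$ and $[\nu+n]_q$ in the
  $n$th terms of $f$ and $g$, respectively, so
  \begin{equation}\label{eq:fg}
    f(qx)-f(x)=(1-q)g(x),\qquad g(x)-q^\nu g(qx)=(1-q)xf(qx).
  \end{equation}
  Multiply the first identity by $g(x)/(f(x)f(qx))$ and divide the second by
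  $f(qx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DF}]
  Since $f(0)=1$, we have $a_1=b_1=1/[\nu+1]_q$. By the second identity of
  Proposition~\ref{prop:AB}, $b_k=q^{\nu+k}a_k$ for $k\ge2$. Hence $b_k=w_ka_k$,
  where $w_1=1$ and $w_k=q^{\nu+k}$ for $k\ge2$. The first identity now reads
  \begin{equation}\label{eq:rec}
    [\nu+n]_q\,a_n=\sum_{k=1}^{n-1}w_ka_ka_{n-k},\qquad n\ge2.
  \end{equation}
  In terms of the numerators, $N_{1,\nu}(q)=1$ and
  \[
    N_{n,\nu}(q)=\sum_{k=1}^{n-1}w_kN_{k,\nu}(q)N_{n-k,\nu}(q)
    \prod_{j=1}^{n-1}[\nu+j]_q^{\flr{n/j}-\flr{k/j}-\flr{(n-k)/j}}.
  \]
  Each exponent is $0$ or $1$, and
  $[\nu+j]_q=[\nu]_q+q^\nu(1+q+\dots+q^{j-1})$. The theorem follows by induction
  on $n$.
\end{proof}

For example, $N_{2,\nu}(q)=1$, $N_{3,\nu}(q)=1+q^{\nu+2}$, and
\[
  N_{4,\nu}(q)=(1+q^{\nu+2})(1+q^{\nu+3})[\nu+2]_q+q^{\nu+2}[\nu+3]_q.
\]

The auxiliary quotient $B$ gives the theorem for the base $q$.

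\begin{cor}[{\cite[Theorem~2.6]{KS}}]
  In the notation of Theorem~\ref{thm:DF},
  \[
    \frac{J_{\nu+1}((1-q)z;q)}{J_\nu((1-q)z;q)}
    =(1-q)z+\sum_{n\ge1}\frac{N_{n,\nu}(q)}{D_{n,\nu}(q)}\,q^{\nu+n}z^{2n-1}.
  \]
\end{cor}
\begin{proof}
  By Definition~\ref{defn:HE} the left side is $B(z^2)/z$, so this is the second
  identity of Proposition~\ref{prop:AB}.
\end{proof}

\begin{remark}
  Iterating \eqref{eq:rec} gives the explicit formula
  \[
    \frac{N_{n,\nu}(q)}{D_{n,\nu}(q)}
    =\sum_T\ \prod_{v\text{ a left child in }T}w_{h(v)}\
    \prod_{v\in T}\frac1{[\nu+h(v)]_q}.
  \]
  Here $T$ runs over the plane binary trees with $n$ leaves in which each vertex
  has zero or two children, and $h(v)$ is the number of leaves of the subtree
  rooted at $v$. The subtrees with exactly $k$ leaves are disjoint, so there are
  at most $\flr{n/k}$ of them. This explains the exponents in $D_{n,\nu}(q)$. The
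  use of binary trees for this problem goes back at least to Lalanne, and we do
  not claim the formula as new.
\end{remark}

\section{Ratios of $q$-Lommel polynomials}
\label{sec:lommel}

In this section we prove Theorem~\ref{thm:lommel} by showing that its two sides
satisfy the same recurrence. The proof in \cite{KS} passes through orthogonal
polynomials of type $R_I$, Flajolet's theory of continued fractions, and a
bijection with 2-Motzkin paths. We need only a known decomposition of staircase
polygons, see for example \cite{Richard}, which we recall with its proof. Let
\[
  S_m(x,y)=\sum_{\alpha\in\CS^{\le m}}x^{\col(\alpha)}y^{\row(\alpha)}q^{\area(\alpha)}.
\]

\begin{prop}\label{prop:S}
  We have $S_0(x,y)=0$ and, for $m\ge1$,
  \[
    S_m(x,y)=\frac{qxy}{1-qx-qy-S_{m-1}(qx,qy)}.
  \]
\end{prop}
\begin{proof}
  The set $\CS^{\le0}$ is empty. For a connected skew shape $\alpha$, the number
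  of squares on the $i$th diagonal is the horizontal distance between the two
  boundary paths after $i$ steps. Delete the first and last steps of both paths,
  and translate what remains to a common starting point. Each distance drops by
  one. This is a bijection onto the pairs of paths with common endpoints in which
  the first path stays weakly above the second.

  If each path of the pair has $i$ east steps and $j$ north steps, and the pair
  encloses $k$ squares, then $\alpha$ has $i+1$ columns, $j+1$ rows, and $i+j+1$
  diagonals. Its weight is therefore $qxy\cdot(qx)^i(qy)^jq^k$. Cutting the pair
  at its common points yields an arbitrary sequence of shared east steps, shared
  north steps, and connected skew shapes. Finally, $\alpha\in\CS^{\le m}$ if and
  only if all these shapes lie in $\CS^{\le m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lommel}]
  Write $R_{m,\nu}=R_{m,\nu}(z;q^{-1})$ and $t_\nu=z+z^{-1}(1-q^{-\nu})$. By
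  Definition~\ref{defn:R}, $R_{m,\nu}$ is the tridiagonal determinant with
  diagonal $t_\nu,\dots,t_{\nu+m-1}$ and adjacent entries $1$. Expansion along
  the first row gives
  \[
    R_{m,\nu+1}=t_{\nu+1}R_{m-1,\nu+2}-R_{m-2,\nu+3},\qquad m\ge1.
  \]
  Let $Q_{m,\nu}=-q^\nu zR_{m-1,\nu+2}/R_{m,\nu+1}$, so that $Q_{0,\nu}=0$.
  Multiplying the last display by $-q^{\nu+1}z/R_{m-1,\nu+2}$, we find
  \[
    \frac{q^{2\nu+1}z^2}{Q_{m,\nu}}=1-q^{\nu+1}z^2-q^{\nu+1}-Q_{m-1,\nu+1}.
  \]
  By Proposition~\ref{prop:S}, $S_m(q^\nu z^2,q^\nu)$ satisfies the same
  recurrence and initial condition.
\end{proof}

\section{Ratios of ${}_2\phi_1$ series}
\label{sec:heine}

In this section we show that the denominators of Theorem~\ref{thm:DF} persist for
the ratios in the $q$-N\"orlund and Heine continued fractions. This was
conjectured in \cite[Conjectures~7.2 and~7.3]{KS}, and we have not found a proof
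in the literature. Let
\[
  \qhyper21{a,b}{c}{q,x}=\sum_{n\ge0}\frac{(a;q)_n(b;q)_n}{(q;q)_n(c;q)_n}x^n,
  \qquad
  \Delta_n=\prod_{k=1}^n(1-cq^{k-1})^{\flr{n/k}}.
\]

\begin{thm}\label{thm:heine}
  Define $u_n$ and $v_n$ by
  \[
    \frac{\qhyper21{aq,bq}{cq}{q,x}}{\qhyper21{a,b}{c}{q,x}}
    =(1-c)\sum_{n\ge1}u_nx^{n-1},\quad
    \frac{\qhyper21{aq,b}{cq}{q,x}}{\qhyper21{a,b}{c}{q,x}}
    =(1-c)\sum_{n\ge1}v_nx^{n-1}.
  \]
  Then $\Delta_nu_n$ and $\Delta_nv_n$ belong to $\mathbb Z[a,b,c,q]$.
\end{thm}
\begin{proof}
  Put $s=(1-a)(1-b)$, $F(x)=\qhyper21{a,b}{c}{q,x}$, and
  \[
    G(x)=\frac{x}{1-c}\,\qhyper21{aq,bq}{cq}{q,x},\qquad
    H(x)=\frac{1}{1-c}\,\qhyper21{aq,b}{cq}{q,x}.
  \]
  The analogs of \eqref{eq:fg} are
  \begin{align*}
    F(x)-F(qx)&=sG(x),\\
    G(x)-cq^{-1}G(qx)&=xF(x)+(1-s)xG(x)-abxG(qx),\\
    H(x)-cH(qx)&=F(x)+a(1-b)G(x).
  \end{align*}
  All three hold term by term. With $t=q^n$, the second reduces to
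  $(1-at)(1-bt)=s+(1-t)(1-s-abt)$ and the third to $1-at=1-a+a(1-t)$.

  Let $U=G/F=\sum_{n\ge1}u_nx^n$ and $V=H/F=\sum_{n\ge1}v_nx^{n-1}$. The first
  relation says that $F(qx)/F(x)=1-sU(x)$. Dividing the other two by $F(x)$
  therefore gives
  \begin{align*}
    U(x)-cq^{-1}U(qx)&=x+(1-s)xU(x)-abxU(qx)-s(cq^{-1}-abx)U(x)U(qx),\\
    V(x)-cV(qx)&=1+a(1-b)U(x)-scU(x)V(qx).
  \end{align*}
  Hence $u_1=v_1=1/\Delta_1$. For $n\ge2$, both $(1-cq^{n-1})u_n$ and
  $(1-cq^{n-1})v_n$ are linear combinations over $\mathbb Z[a,b,c,q]$ of
  $u_{n-1}$ and of products $u_iu_j$ and $u_iv_j$ with $i,j\ge1$ and $i+j\le n$.
  The factor $q^{-1}$ disappears because the coefficients of $U(qx)$ are $q^ju_j$
  with $j\ge1$. Since $\flr{i/k}+\flr{j/k}\le\flr{n/k}$, each of $\Delta_{n-1}$
  and $\Delta_i\Delta_j$ divides $\Delta_n/(1-cq^{n-1})$ in $\mathbb Z[c,q]$.
  Induction on $n$ finishes the proof.
\end{proof}

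\section{Open problems}
\label{sec:open}

Kim and Stanton also conjectured a finite form of Theorem~\ref{thm:kishore}, in
which the Bessel functions are replaced by Lommel polynomials
\cite[Conjecture~7.1]{KS}. We have not proved that conjecture.

\begin{problem}
  Find an analog of Proposition~\ref{prop:AB} for ratios of Lommel or $q$-Lommel
  polynomials that implies the finite form of Kishore's theorem.
\end{problem}

\end{document}
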